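\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,hyperref}
\usepackage[small]{titlesec}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\title{\bf\Large Background Risk and Exponential Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mu, Pomatto, Strack and Tamuz proved that taking a favorable gamble stochastically dominates declining it, as long as its riskiness does not exceed the exponential size of the background risk. This note derives their theorem from two one-line calculations: (i) the conclusion holds when the background risk is an exponentially distributed loss, and (ii) every background risk covered by the theorem is such a loss plus independent noise.
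\end{abstract}

\section{Introduction}

People who turn down a small favorable bet are usually exposed to much larger risks that they cannot avoid. \citet*{MPST}, henceforth MPST, show that these risks can make turning down the bet a violation of first-order stochastic dominance. Their main theorem says that this happens whenever one index, the riskiness of the bet, is at most another, the exponential size of the background risk. This note gives a simpler proof, which locates the whole effect in a single exponential component of the background risk.

Take, for example, a coin toss $X$ that wins $\$11$ or loses $\$10$. Its riskiness is the number $r\approx\$110$ for which $\E{\ee^{-X/r}}=1$. Suppose first that the only other risk is an independent loss $L$, exponentially distributed with mean $r$. Without the bet, the chance of losing at least $t\geq 0$ is $\ee^{-t/r}$. With the bet, it is at most $\E{\ee^{-(t+X)/r}}$, which is the same number. So the bet is dominant, and it remains dominant if any independent noise is added to wealth. Adding a gain distributed like $L$, for instance, gives a Laplace background risk with standard deviation $\sqrt2\,r\approx\$156$. This is the first entry in Table~1 of MPST.

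The observation behind this note is that every case of the theorem arises in this way. For a background risk with density $g$, the hypothesis of the theorem reads $g-rg'\geq0$, and $g-rg'$ is the density of the noise that must be added.

\paragraph{Related Literature.}
That background risk can create stochastic dominance was discovered by \citet{Tarsney} and by \citet*{PST}. \citet*{GZH} extend the existence theorems of the latter paper to higher orders. The sharp sufficient condition studied here is due to MPST, and theirs is the only earlier proof of it that I know.\footnote{References to the statements and proofs of MPST are to the arXiv version.} They treat the c.d.f.\ of the background risk as a utility function, show that it is a concave transformation of a risk-loving CARA utility, and apply the theory of comparative risk aversion of \citet{Pratt}. The proof below needs no utility functions and no convexity argument, and relies on no cited result. The two proofs are compared in \S\ref{sec:discussion}.

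The ingredients are known in other settings. \citet{PST} point out and use the fact that dominance survives when the background risk is made noisier. The bound for an exponential loss is, on a logarithmic scale, the uniformly randomized Markov inequality \citep[see][]{RM}. The expression $g-rg'$ is the usual inversion formula for exponential deconvolution \citep[see, e.g.,][]{Jongbloed}. The resulting decomposition is a logarithmic form of Khintchine's representation of decreasing densities as mixtures of uniform ones \citep[\S V.9]{Feller}. What I add is that these facts fit the two indices exactly, and so prove the theorem.

\section{Model}\label{sec:model}

The setting is that of MPST. A \emph{gamble} is a bounded random variable $X$ with $\P{X<0}>0$. The \emph{background risk} $W$ is a random variable independent of $X$. Unless stated otherwise, it has a positive continuous density $g$ that is piecewise continuously differentiable, with finitely many pieces, and decreasing on some half-line $[a_0,\infty)$.

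\paragraph{Dominance.}
Final wealth is $W+X$ if the gamble is taken and $W$ if it is not. Accepting $X$ is \emph{dominant} if the former first-order stochastically dominates the latter, that is, if
\[
  \P{W+X\leq a}\leq\P{W\leq a}\quad\text{for all } a\in\RR.
\]

\section{Main Results}

\paragraph{The Two Indices.}
For a gamble $X$ with $\E{X}>0$, the \emph{riskiness} of \citet{AS} is the number $\mathrm{R}(X)>0$ determined by the first equation below. The \emph{exponential size} of $W$ is given by the second:
\[
  \E{\ee^{-X/\mathrm{R}(X)}}=1,
  \qquad\qquad
  \mathrm{S}(W)=\left(\sup_a\frac{g'(a)}{g(a)}\right)^{-1}.
\]
Here $a$ ranges over the points at which $g'$ exists, and $1/\infty=0$.

\begin{theorem}[MPST]\label{thm:main}
If $\E{X}>0$ and $\mathrm{R}(X)\leq\mathrm{S}(W)$, then accepting the gamble $X$ is dominant under the background risk $W$.
\end{theorem}

The entire proof is in \S\ref{sec:proof}. It splits $W$ into an exponential loss and an independent remainder. The next result, which is not needed for the theorem, shows that such a splitting is also necessary, with no regularity assumed of $W$.

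\begin{proposition}\label{prop:general}
For an arbitrary real random variable $W$ and $s>0$, the following are equivalent:
\begin{itemize}
\item[(i)] accepting $X$ is dominant for all gambles with $\E{X}>0$ and $\mathrm{R}(X)\leq s$;
\item[(ii)] $W$ has a density $g$ for which $g(a)\ee^{-a/s}$ is non-increasing;
\item[(iii)] $W$ is distributed as $V-L$, where $L$ is exponential with mean $s$ and $V$ is independent of $L$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:tight}
For $W$ as in \S\ref{sec:model}, condition (i) holds if and only if $\mathrm{S}(W)\geq s$.
\end{corollary}

MPST note the corollary and the equivalence of (i) and (ii) after their proof; condition (iii) is the addition. Both results are proved in the Appendix.

For the two leading examples the remainder $V$ is familiar. If $W$ is Laplace with scale $s$ and mean zero, then $V$ is exponential with mean $s$. If $W$ is Logistic with scale $s$ and c.d.f.\ $G$, then $V$ has density $g-sg'=2Gg$, so it is the larger of two independent copies of $W$.

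\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $r=\mathrm{R}(X)$, and let $L$ be exponential with mean $r$ and independent of $X$. Thus $\P{-L\leq a}=\min\{1,\ee^{a/r}\}$ for every $a\in\RR$. Conditioning on $X$ gives $\P{X-L\leq a}\leq\E{\ee^{(a-X)/r}}=\ee^{a/r}$. Since a probability is also at most $1$,
\begin{equation}\label{eq:exp}
  \P{X-L\leq a}\leq\P{-L\leq a}\quad\text{for all } a\in\RR.
\end{equation}

The hypothesis $r\leq\mathrm{S}(W)$ says that $f=g-rg'$, which is defined at all but finitely many points, is non-negative. As $g$ is continuous, piecewise continuously differentiable and bounded near $+\infty$, for every $w\in\RR$ we have
\begin{equation}\label{eq:split}
  \int_w^\infty f(v)\,\frac1r\,\ee^{-(v-w)/r}\,\dd v
  =\Big[-g(v)\,\ee^{-(v-w)/r}\Big]_{v=w}^{\infty}
  =g(w).
\end{equation}
Integrating over $w$ shows that $\int f=\int g=1$. Let $V$ have density $f$ and be independent of $(X,L)$. The left side of \eqref{eq:split} is the density of $V-L$, so $W$ is distributed as $V-L$. Applying \eqref{eq:exp} conditionally on $V$,
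\begin{equation}\label{eq:add}
  \P{W+X\leq a}=\P{X-L\leq a-V}\leq\P{-L\leq a-V}=\P{W\leq a}
\end{equation}
for all $a\in\RR$. \qed

\section{Discussion}\label{sec:discussion}

\paragraph{Comparison with the Original Proof.}
With $s=\mathrm{S}(W)$ and $G$ the c.d.f.\ of $W$, the argument of MPST has four links:
\begin{itemize}
\item[(a)] $\mathrm{R}(X)\leq s$ implies $\E{\ee^{-X/s}}\leq1$, by comparing CARA decision makers;
\item[(b)] $g(a)\ee^{-a/s}$ is non-increasing;
\item[(c)] hence $G(a)=\phi(\ee^{a/s})$ with $\phi$ increasing and concave;
\item[(d)] hence the utility $G$ rejects whatever the utility $\ee^{a/s}$ rejects, by Pratt's theorem, that is, by Jensen's inequality.
\end{itemize}
That argument is not long, but none of its four links is needed in \S\ref{sec:proof}. The riskiness enters only through its defining equation, and the exponential size only through the sign of $f$.

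The two proofs are related as follows. For $s=r$, identity \eqref{eq:split} writes $\phi$ as an average of the functions $y\mapsto\min\{1,\ee^{-v/r}y\}$, with weights $f(v)$. For these functions, Jensen's inequality comes down to the fact that a minimum is at most each of its terms. And since the weights are explicit, one needs neither the concavity of $\phi$ nor a representation theorem to find them.

The same identity yields the following further results of MPST.

\paragraph{Limited Liability.}
Identity \eqref{eq:split} recovers $g(w)$ from the values of $f$ to the right of $w$. So when wealth has a floor $\ell$, the sign of $f$ far below the floor is irrelevant. Proposition~\ref{prop:ll} in the Appendix makes this precise. For a Normal background risk with mean $\mu$ and variance $\sigma^2$, where $g'(a)/g(a)=(\mu-a)/\sigma^2$, it gives MPST's sufficient condition $\sigma^2\geq\mathrm{R}(X)(\mu-\ell+\max[X])$.

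\paragraph{Choice Between Two Gambles.}
Let $X$ and $Y$ be gambles with c.d.f.s $F_X$ and $F_Y$, and let $L$ be an independent exponential with mean $s$. Then $W+X$ dominates $W+Y$ for all $W$ satisfying the conditions of Proposition~\ref{prop:general} if and only if $X-L$ dominates $Y-L$. Indeed, $-L$ is one such $W$, and the others are obtained from it by adding independent noise. Since $\P{X-L\leq a}=\E{F_X(a+L)}$, the criterion is
\[
  \int_a^\infty\big(F_Y(z)-F_X(z)\big)\,\ee^{-z/s}\,\dd z\geq0\quad\text{for all } a\in\RR.
\]
MPST reach this inequality in the proof of their Theorem~4, by way of second-order dominance between $\ee^{-Y/s}$ and $\ee^{-X/s}$.

\paragraph{Second-Order Stochastic Dominance.}
Theorem~2 of MPST assumes that $W$ has a finite mean and that $G-rg\geq0$, where $r=\mathrm{R}(X)$. Let $L$ be as in \S\ref{sec:proof}. Writing \eqref{eq:split} for $G$ in place of $g$ and integrating over $w\leq a$ gives
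\[
  \int_{-\infty}^a G(w)\,\dd w=\int_{\RR}\big(G(v)-rg(v)\big)\,\P{-L\leq a-v}\,\dd v.
\]
Now replace $a$ by $a-X$ and take expectations. The left side becomes $\int_{-\infty}^a\P{W+X\leq w}\,\dd w$, while by \eqref{eq:exp} the right side does not increase. Thus $W+X$ dominates $W$ in the second order, which is their conclusion.

\appendix
\section{Proofs Omitted from the Main Text}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
\emph{(i) implies (ii).} This step follows MPST. Let $G$ be the c.d.f.\ of $W$, and put $\phi(y)=G(s\ln y)$ for $y>0$. Fix $0<y_0<y_1$ and $p\in(0,1)$, and set $y=py_0+(1-p)y_1$. Let $X$ equal $s\ln(y/y_0)$ with probability $p$, and $s\ln(y/y_1)<0$ otherwise. Then $\E{X}>0$ by strict concavity of the logarithm, and $\E{\ee^{-X/s}}=1$, so $\mathrm{R}(X)=s$. Dominance at $a=s\ln y$ reads
\[
  p\,\phi(y_0)+(1-p)\,\phi(y_1)\leq\phi(y).
\]
So $\phi$ is concave on $(0,\infty)$. It is therefore locally Lipschitz, with a non-increasing right derivative $\phi'_+$. Hence $W$ has the density $g(a)=\frac1s\ee^{a/s}\phi'_+(\ee^{a/s})$, which satisfies (ii).

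\emph{(ii) implies (iii).} After changing $g$ at countably many points, the non-increasing function $h(w)=g(w)\ee^{-w/s}$ is right-continuous. It tends to $0$ at $+\infty$ because $g$ is integrable. Thus $h(w)=\nu((w,\infty))$ for a Lebesgue--Stieltjes measure $\nu$. With $\pi(\dd v)=s\,\ee^{v/s}\,\nu(\dd v)$, this becomes
\[
  g(w)=\int_{(w,\infty)}\frac1s\,\ee^{-(v-w)/s}\,\pi(\dd v).
\]
Integrating over $w$ gives $\pi(\RR)=1$, and (iii) holds with $V$ distributed according to $\pi$.

\emph{(iii) implies (i).} Let $r=\mathrm{R}(X)\leq s$. Take $L'$ exponential with mean $r$ and $B\in\{0,1\}$ with $\P{B=0}=r/s$, such that $X,V,L,L',B$ are independent. Then $L'+BL$ is distributed as $L$, because their Laplace transforms agree:
\[
  \frac1{1+rt}\left(\frac rs+\frac{1-r/s}{1+st}\right)=\frac1{1+st}\quad\text{for all } t\geq0.
\]
So $W$ is distributed as $(V-BL)-L'$. Now \eqref{eq:exp} and \eqref{eq:add} apply, with $L'$ as the exponential loss and $V-BL$ as the remainder.
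\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
If $\mathrm{S}(W)\geq s$, then (i) follows from Theorem~\ref{thm:main}. Conversely, (i) implies (ii). Since any two densities of $W$ agree almost everywhere, the continuous function $g(a)\ee^{-a/s}$ is non-increasing on a dense set, and hence on $\RR$. Differentiating gives $g'/g\leq1/s$ wherever $g'$ exists.
\end{proof}

\section{Limited Liability}

Write $\max[X]$ for the largest point in the support of $X$.

\begin{proposition}[MPST]\label{prop:ll}
Let $X$ be a gamble with $\E{X}>0$, let $\ell\in\RR$, and put $r=\mathrm{R}(X)$ and $b=\ell-\max[X]$. If $g'/g\leq1/r$ on $[b,\infty)$ wherever $g'$ exists, then $\max\{W+X,\ell\}$ first-order stochastically dominates $\max\{W,\ell\}$.
\end{proposition}

\begin{proof}
Let $f$ equal $g-rg'$ on $[b,\infty)$ and $0$ elsewhere, so that $f\geq0$. Let $\tilde g(w)$ be the left side of \eqref{eq:split} for this $f$. Then $\tilde g(w)=g(w)$ for $w\geq b$, and $\tilde g(w)=g(b)\ee^{(w-b)/r}$ for $w<b$. Hence $c=\int\tilde g=\int f$ is positive and finite, and $\tilde g/c$ is the density of $\tilde W=V-L$, where $L$ is as in \S\ref{sec:proof} and $V$ is independent of $(X,L)$ with density $f/c$. By \eqref{eq:add}, $\tilde W+X$ dominates $\tilde W$. For $a\geq\ell$, both $a$ and $a-X$ are almost surely at least $b$, so
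\[
  \P{W+X>a}=c\,\mathbb{P}\big[\tilde W+X>a\big]\geq c\,\mathbb{P}\big[\tilde W>a\big]=\P{W>a}.
\]
For $a<\ell$, both truncated variables exceed $a$ with certainty.
\end{proof}

\end{document}
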